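# A short proof of Ryzhov's resolvent theorem for abstract boundary value problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ryzhov proved that the boundary condition $(\beta_0\Gamma_0+\beta_1\Gamma_1)u=0$ defines a closed, densely defined operator, with resolvent given by Krein's formula, whenever $\overline{\beta_0+\beta_1M(z)}$ is boundedly invertible. We prove the full theorem from the definitions by eliminating one unknown from two linear equations and taking one adjoint. The same computation gives a converse.

## 1. The theorem

We use the setting of Ryzhov [1]. Let $H$ and $E$ be complex Hilbert spaces, and suppose that:

- $A_0$ is selfadjoint in $H$ and has a bounded inverse $T=A_0^{-1}$;
- $\Pi:E\to H$ is bounded and injective, and $\operatorname{dom}A_0\cap\operatorname{ran}\Pi=\{0\}$;
- $\Lambda$ is selfadjoint in $E$;
- $\beta_0$ is an operator in $E$ with $\operatorname{dom}\beta_0\supset\operatorname{dom}\Lambda$, the operator $\beta_1$ is bounded on $E$, and $\beta_0+\beta_1\Lambda$ is closable, with closure $B$.

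The first two assumptions give
$$Tf+\Pi\varphi=0\quad\Longrightarrow\quad f=0,\ \ \varphi=0. \tag{1}$$
So for $u=Tf+\Pi\varphi$, with $f\in H$ and $\varphi\in E$, we may define
$$Au=f,\qquad \Gamma_0u=\varphi,\qquad \Gamma_1u=\Pi^*f+\Lambda\varphi, \tag{2}$$
where $\Gamma_1u$ is defined only when $\varphi\in\operatorname{dom}\Lambda$. The *minimal operator* $A_{00}$ is the restriction of $A$ to $\ker\Gamma_0\cap\ker\Gamma_1$. The *M-function* is
$$M(z)=\Gamma_1(I-zT)^{-1}\Pi,\qquad \operatorname{dom}M(z)=\operatorname{dom}\Lambda,\qquad z\in\rho(A_0).$$

On $\mathscr H_B=\{Tf+\Pi\varphi: f\in H,\ \varphi\in\operatorname{dom}B\}$ put
$$\Gamma u=\beta_1\Pi^*f+B\varphi . \tag{3}$$
This is the operator that [1] denotes by $\beta_0\Gamma_0+\beta_1\Gamma_1$. There it is defined by extending that sum from $\operatorname{dom}\Gamma_1$ by continuity in the norm $(\|f\|^2+\|\varphi\|^2+\|B\varphi\|^2)^{1/2}$. The two definitions agree, because (3) is continuous in this norm and equals the sum on $\operatorname{dom}\Gamma_1$, which is dense since $\operatorname{dom}\Lambda$ is a core of $B$.

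**Theorem** (Ryzhov [1, Theorem 5.1]). *Let $L$ be the restriction of $A$ to $\ker\Gamma$. Let $z\in\rho(A_0)$ be such that $B_z=\overline{\beta_0+\beta_1M(z)}$ has a bounded inverse defined on all of $E$, and put $Q(z)=-B_z^{-1}\beta_1$. Then the following hold.*

**(a)** *$L$ is closed, $z\in\rho(L)$, and*
$$(L-z)^{-1}=(A_0-z)^{-1}+(I-zT)^{-1}\Pi\,Q(z)\,\Pi^*(I-zT)^{-1}.$$

**(b)** *The resolvents satisfy*
$$\Gamma_0(L-z)^{-1}=Q(z)\,\Gamma_1(A_0-z)^{-1},$$
$$(L-z)^{-1}-(A_0-z)^{-1}=\big[\Gamma_1(A_0-\bar z)^{-1}\big]^*\,\Gamma_0(L-z)^{-1}.$$

**(c)** *$L$ is densely defined.*

**(d)** *$A_{00}\subset L\subset A$.*

Ryzhov states that the right side of (a), as a function of $z$, is the resolvent of a closed, densely defined operator $A_{\beta_0,\beta_1}$, that its domain is $\ker\Gamma$, and that it satisfies (b) and (d). Since $L$ does not depend on $z$, this is the same statement, with $A_{\beta_0,\beta_1}=L$.

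## 2. Earlier proofs and what is new

**The pseudo-resolvent method.** Ryzhov starts from the formula in (a). He proves identities in two spectral parameters for the solution operator, for $M$ and for $Q$, and uses them to verify the first resolvent equation. The theory of pseudo-resolvents then produces an operator. Identifying its domain takes two solvability theorems and two approximation arguments. See Theorems 3.1, 3.3, 4.1 and 5.1, Remark 3.3, and Lemmas 4.1 and 5.1 of [1].

Posilicano [2, Theorem 2.1] and Mantile and Posilicano [3, Theorem 2.1] use the same method for selfadjoint extensions. To my knowledge, Ryzhov's is the only written proof of the theorem as stated. Later work such as [4] quotes it.

**The boundary triple method.** The simplest method I know for formulas of this type is that of Derkach and Malamud [5] and Behrndt and Langer [6]. Behrndt gives it under minimal assumptions in [7, Propositions 3.3 and 3.4, Lemma 4.1, Theorems 4.4 and 4.7], and it is summarized in [8, Section 2]. One defines the operator by its boundary condition and takes four steps.

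1. Decompose $\operatorname{dom}A=\operatorname{dom}A_0\dotplus\ker(A-z)$, and construct $\gamma(z)$ by inverting $\Gamma_0$ on the second summand.
2. Use Green's identity to prove $\gamma(\bar z)^*=\Gamma_1(A_0-z)^{-1}$.
3. Prove a Birman–Schwinger principle to obtain injectivity.
4. Verify a candidate solution to obtain surjectivity.

To reach Ryzhov's statement this way, one must also identify $\gamma(z)$ with $(I-zT)^{-1}\Pi$, allow for $\operatorname{dom}L\not\subset\operatorname{dom}\Gamma_1$, and prove (c). In [7, 8] the minimal operators are assumed to be densely defined, so (c) is automatic there. In Ryzhov's setting even $\operatorname{dom}A_{00}=\{0\}$ is possible, as Section 5 shows.

**What is new.** The contribution is a proof that needs neither the four steps nor any of Ryzhov's auxiliary results. We keep the fixed coordinates $(f,\varphi)$ of (2) instead of passing to a decomposition that depends on $z$. In these coordinates the map $u\mapsto((A-z)u,\Gamma u)$ is the matrix
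$$\begin{pmatrix}I-zT&-z\Pi\\ \beta_1\Pi^*&B\end{pmatrix}.$$
Its upper left entry is bounded and invertible, and the Schur complement of that entry is exactly $B_z$. One reversible elimination therefore gives existence, uniqueness, the domain and the resolvent formula at once. Density reduces to (1). Green's identity, two-parameter identities, pseudo-resolvents and approximation of solutions are not used.

The tools are classical. Defining the operator first is taken from the boundary triple method. Schur complements in spectral theory are surveyed in [9]. Testing density through the adjoint of the resolvent is Ryzhov's idea.

## 3. Proof of the theorem

Since $z\in\rho(A_0)$, the operator $I-zT=(A_0-z)T$ is a bijection of $H$. Its inverse $U$ satisfies
$$TU=(A_0-z)^{-1},\qquad U=I+zTU, \tag{4}$$
so $U$ is bounded. By (2) and (4), $M(z)=\Gamma_1(zTU\Pi+\Pi)=z\Pi^*U\Pi+\Lambda$. Adding a bounded operator commutes with closure, so
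$$B_z=B+z\beta_1\Pi^*U\Pi,\qquad \operatorname{dom}B_z=\operatorname{dom}B. \tag{5}$$

**(a)** Fix $g\in H$. For $u=Tf+\Pi\varphi\in\mathscr H_B$,
$$(A-z)u=g\iff (I-zT)f=g+z\Pi\varphi\iff f=U(g+z\Pi\varphi).$$
Thus $(A-z)u=g$ has exactly one solution for each prescribed value $\varphi=\Gamma_0u\in\operatorname{dom}B$. Substituting this $f$ and using (3)–(5), we get
$$u=TUg+U\Pi\varphi,\qquad \Gamma u=\beta_1\Pi^*Ug+B_z\varphi. \tag{6}$$
Since $B_z$ is bijective, exactly one of these solutions has $\Gamma u=0$, namely the one with
$$\varphi=Q(z)\Pi^*Ug. \tag{7}$$
Hence $L-z$ is bijective, and
$$(L-z)^{-1}=(T+K\Pi^*)U,\qquad\text{where } K=U\Pi Q(z). \tag{8}$$
This is the formula in (a). It is a bounded operator on $H$, so $L$ is closed and $z\in\rho(L)$.

**(b)** By (2) and (4), $\Gamma_1(A_0-z)^{-1}=\Pi^*U$. Replacing $z$ by $\bar z$ and taking adjoints gives $[\Gamma_1(A_0-\bar z)^{-1}]^*=U\Pi$. The two identities in (b) are therefore (7) and the first equation in (6).

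**(c)** Since $U$ is onto, (8) gives $\operatorname{dom}L=\operatorname{ran}(T+K\Pi^*)$. If $h\perp\operatorname{dom}L$, then $Th+\Pi K^*h=0$, and $h=0$ by (1).

**(d)** If $\Gamma_0u=\Gamma_1u=0$, then $\Gamma u=0$. So $A_{00}\subset L$, and $L\subset A$ by definition. ∎

## 4. A converse from the same computation

The derivation of (6) did not use the invertibility of $B_z$. It therefore also gives the following.

**Proposition.** *Let $z\in\rho(A_0)$.*

1. *$(I-zT)^{-1}\Pi$ maps $\ker B_z$ bijectively onto $\ker(L-z)$.*
2. *The following are equivalent.*
   - *(i) $B_z$ has a bounded inverse defined on all of $E$.*
   - *(ii) For all $g\in H$ and $\psi\in E$, the problem $(A-z)u=g$, $\Gamma u=\psi$ has exactly one solution in $\mathscr H_B$.*
   - *(iii) $\Gamma$ maps $\mathscr H_B$ onto $E$, and $L-z:\operatorname{dom}L\to H$ is bijective.*
3. *If (i) holds at one point of $\rho(A_0)$, then the set of points where it holds is exactly $\rho(A_0)\cap\rho(L)$.*

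*Proof.* Part 1 is (6) with $g=0$.

By (6), solutions of the problem in (ii) correspond bijectively to solutions of
$$B_z\varphi=\psi-\beta_1\Pi^*Ug.$$
So (ii) holds if and only if $B_z$ is bijective. As $B_z$ is closed, this is equivalent to (i) by the closed graph theorem.

Condition (ii) makes $\Gamma$ onto, and its case $\psi=0$ says that $L-z$ is bijective. Conversely, assume (iii) and choose $v$ with $\Gamma v=\psi$. The problem in (ii) becomes $(L-z)(u-v)=g-(A-z)v$, which has exactly one solution.

For part 3, condition (i) at one point makes $\Gamma$ onto, and this property does not involve $z$. Hence (iii) holds at every point of $\rho(A_0)\cap\rho(L)$. The reverse inclusion is part (a) of the theorem. ∎

Part 1 is the Birman–Schwinger principle. It gives [1, Theorem 5.2] without the assumption made there that $B$ is boundedly invertible. The implication (i)⇒(ii) is [1, Theorem 4.1]. Part 3 is the counterpart of a theorem of Cacciapuoti, Fermi and Posilicano for selfadjoint extensions [10, Theorem 2.19]. Here the boundary condition need not be symmetric.

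## 5. Density does not follow from Krein's formula alone

The following example shows why (c) needs its own argument. It uses a classical construction of disjoint dense operator ranges; see [11].

Let $H=E=L^2(0,2\pi)$ and define $Te^{inx}=e^{-|n|}e^{inx}$ for $n\in\mathbb Z$. Then $T$ is bounded, selfadjoint and injective, and its range consists of real-analytic functions. Let $s$ be multiplication by $1$ on $(0,\pi)$ and by $-1$ on $(\pi,2\pi)$. Put
$$A_0=T^{-1},\qquad \Pi=sT,\qquad \Lambda=0.$$

If $Tf+\Pi\varphi=0$, then $T(f+\varphi)$ vanishes on $(0,\pi)$ and $T(f-\varphi)$ vanishes on $(\pi,2\pi)$. Both functions vanish identically by analyticity, so $f=\varphi=0$. Thus $A_0$, $\Pi$ and $\Lambda$ satisfy the assumptions of Section 1. Since $\Pi^*=Ts$ is injective,
$$\operatorname{dom}A_{00}=T\ker\Pi^*=\{0\}.$$

For $\beta_0=\beta_1=I$ we have $B=I$. The theorem applies at $z=0$ and shows that $L$ is densely defined, although the minimal operator has trivial domain.

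Now take $\beta_0=\Pi^*$ and $\beta_1=I$. Then $B=\Pi^*$ is injective with dense range, but its inverse is unbounded. The boundary condition $\Pi^*(f+\varphi)=0$ means $\varphi=-f$, so
$$L^{-1}=T-\Pi=T-\Pi B^{-1}\beta_1\Pi^*.$$
Thus $L$ is closed and boundedly invertible, and Krein's formula holds at $z=0$. However, every function in $\operatorname{dom}L=\operatorname{ran}\big((I-s)T\big)$ vanishes on $(0,\pi)$, so $L$ is not densely defined.
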